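\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\mmp}{\mathbb{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{A short proof of the law of the iterated logarithm for discounted convergent perpetuities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Iksanov, Nikitin and Samoilenko proved a law of the iterated logarithm, as $b\to 1-$, for the series $\sum_{k\geq 0}b^{\xi_1+\ldots+\xi_k}\eta_{k+1}$ built from independent identically distributed vectors $(\xi_k,\eta_k)$. We give a short proof under the same assumptions. After grouping the terms into blocks of a fixed length, one deterministic inequality reduces the problem to a power series with independent normal coefficients. Their strong law of large numbers and functional central limit theorem are recovered along the way.
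\end{abstract}

\noindent Key words: cluster set; coupling; law of the iterated logarithm; perpetuity; summation by parts

\noindent 2020 Mathematics Subject Classification: Primary: 60F15, 60F17 \\
\hphantom{2020 Mathematics Subject Classification: } Secondary: 60G50

\section{Introduction}

Let $(\xi_k,\eta_k)_{k\in\mn}$ be independent random vectors, each distributed as $(\xi,\eta)$. Nothing is assumed about the dependence between $\xi$ and $\eta$. Put $\mn_0:=\mn\cup\{0\}$, $S_0:=0$ and $S_k:=\xi_1+\ldots+\xi_k$ for $k\in\mn$. For $b\in(0,1)$, the series $\sum_{k\geq 0}b^{S_k}\eta_{k+1}$ is known as a {\it discounted convergent perpetuity}. It is the present value of a stream of payments $\eta_k$ subject to the yearly discount factors $b^{\xi_k}$, and the discounting fades away as $b\to 1-$.

If $\mu:=\me\xi\in(0,\infty)$ and $\me|\eta|<\infty$, then almost surely (a.s.) $S_k\geq\mu k/2$ and $|\eta_{k+1}|\leq k$ for large $k$. Hence, a.s.\ the series converges absolutely and locally uniformly in $b\in(0,1)$, and its sum is continuous in $b$.

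The three theorems below are due to Iksanov, Nikitin and Samoilenko \cite{INS}. Our purpose is to simplify the proof of the third, which takes up most of their article. The first two follow from the same lemmas at little extra cost, so we include them. The first is a strong law of large numbers.

\begin{thm}\label{lln}
If $\mu=\me\xi\in(0,\infty)$ and $\me|\eta|<\infty$, then, with ${\tt m}:=\me\eta$,
$$\lim_{b\to 1-}(1-b)\sum_{k\geq 0}b^{S_k}\eta_{k+1}=\mu^{-1}{\tt m}\quad\text{{\rm a.s.}}$$
\end{thm}

The second is a functional central limit theorem. In it, $B$ is a standard Brownian motion, and $\Rightarrow$ stands for weak convergence in the Skorokhod space $D(0,\infty)$ with the $J_1$-topology.

\begin{thm}\label{clt}
If $\mu=\me\xi\in(0,\infty)$, $\me\eta=0$ and ${\tt s}^2:=\me\eta^2\in(0,\infty)$, then, as $b\to 1-$,
$$\Big((1-b^2)^{1/2}\sum_{k\geq 0}b^{uS_k}\eta_{k+1}\Big)_{u>0}~\Rightarrow~(2{\tt s}^2\mu^{-1})^{1/2}\Big(\int_{[0,\,\infty)}e^{-uy}{\rm d}B(y)\Big)_{u>0}.$$
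\end{thm}

The main result is the law of the iterated logarithm.

\begin{thm}\label{lil}
Let $\mu=\me\xi\in(0,\infty)$, $\me\eta=0$ and ${\tt s}^2=\me\eta^2\in(0,\infty)$. Put
$$\Lambda(b):=\Big(\frac{1-b^2}{2{\tt s}^2\mu^{-1}\log\log\frac{1}{1-b^2}}\Big)^{1/2}\sum_{k\geq 0}b^{S_k}\eta_{k+1},\quad b\in((1-e^{-1})^{1/2},1).$$
Then
$$\limsup_{b\to 1-}\Lambda(b)=1\quad\text{and}\quad\liminf_{b\to 1-}\Lambda(b)=-1\quad\text{{\rm a.s.}},$$
and the set of limit points of $\Lambda(b)$ as $b\to 1-$ is a.s.\ equal to $[-1,1]$.
\end{thm}

The idea is to group the terms into blocks of a fixed large length $\ell$. The normalized sum of the $\eta_k$ over a block is close in $L^2$ to a normal variable, and the average of the $\xi_k$ over a block is close in $L^1$ to $\mu$. Lemma \ref{det}, which is deterministic, shows that the series is stable under these two perturbations. Lemma \ref{block} uses it to replace the perpetuity with a Gaussian power series, and Lemma \ref{gauss} treats that series by the Borel--Cantelli lemmas. Theorem \ref{lil} follows from these three lemmas in a few lines, without using Theorem \ref{lln} or \ref{clt}.

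Apart from the usual law of large numbers and central limit theorem, the only limit theorem needed for Theorem \ref{lil} is the upper half of the Hartman--Wintner theorem \cite{HW}. It states that a random walk $(Y_n)$ with independent identically distributed centered steps of variance $\sigma^2<\infty$ satisfies
\begin{equation}\label{hw}
\limsup_{n\to\infty}\frac{|Y_n|}{L(n)}\leq 2^{1/2}\sigma\quad\text{a.s.},\qquad\text{where}\quad L(t):=(t\log\log t)^{1/2}.
\end{equation}
Any absolute constant in place of $2^{1/2}$ would serve equally well.

\section{Related literature}

\noindent {\sc Random power series}. When $\xi=1$ a.s., the perpetuity is the series $\sum_{k\geq 0}b^k\eta_{k+1}$. In this case Theorem \ref{lln} is in Lai \cite{Lai}. The law of the iterated logarithm was proved by Gaposhkin \cite{Gap} for bounded $\eta$, by Bovier and Picco \cite{BP} under a second moment assumption, and by Picco and Vares \cite{PV} for stationary ergodic martingale differences. Zhang \cite{Zhang97} gave another proof by approximating the series with one whose coefficients are normal. His recent preprint \cite{Zhang26} develops a strong approximation for random Dirichlet series. The weights are nonrandom in all these works.

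\noindent {\sc Discounted perpetuities}. The only earlier proof of Theorem \ref{lil} known to us is that in \cite{INS}, which adapts \cite{BP,PV} and runs through two propositions and seven lemmas. It cuts the series at several places depending on $b$, truncates $\eta_k$ at random levels, and applies an exponential supermartingale along specially chosen sequences $b_n\to 1$. The lower bound needs a second family of sequences and a central limit theorem for pieces of the series. The sequel \cite{IMN} concerns a different kind of discounting.

\noindent {\sc Sources of the present argument}. Reduction to normal coefficients is the strategy of \cite{Zhang97}. Summation by parts combined with the law of the iterated logarithm for $\eta_1+\ldots+\eta_n$ is used in \cite{INS} to discard remainder terms. Coupling block sums with normal variables is a standard device in the theory of invariance principles, see \cite{Major,Philipp}, although we use no invariance principle. Proving a law of the iterated logarithm by approximation in $L^2$, with a crude bound for the error, is familiar from probability in Banach spaces, see \cite{Pisier}. The proof of Lemma \ref{gauss} follows the classical scheme of geometric subsequences.

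None of these devices deals with the weights $b^{S_k}$, which are random, need not be monotone, and depend on the payments. Our contribution is the estimate in Lemma \ref{det}, together with the observation that blocking makes this estimate small when only $\me|\xi|<\infty$ is known. The estimate holds path by path, so the dependence between $\xi$ and $\eta$ plays no role.

\section{Proof of Theorem \ref{lln}}

We first fix a normalization for the rest of the paper. Substitute $b=e^{-1/(\mu t)}$, so that $1-b\sim(\mu t)^{-1}$ and $1-b^2\sim 2(\mu t)^{-1}$ as $t\to\infty$. Divide $\xi_k$ by $\mu$ and, in Theorems \ref{clt} and \ref{lil}, divide $\eta_k$ by ${\tt s}$. We may thus assume that $\mu=1$ and, in those two theorems, ${\tt s}=1$. The object of study becomes
$$X(t):=\sum_{k\geq 0}e^{-S_k/t}\eta_{k+1},\quad t>0.$$

For a real sequence $Y=(Y_n)_{n\in\mn_0}$ with $Y_0=0$, put
$$M_t(Y):=\sup_{n\in\mn}e^{-n/(4t)}|Y_n|,\quad t>0.$$
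Let $\varphi(t)$ be any of the functions $t^{1/2}$, $L(t)$ and $t$. On $[16,\infty)$, $\varphi(t)$ increases to infinity and $\varphi(t)/t$ is nonincreasing. Therefore, $\varphi(n)\leq\varphi(t)\max(1,n/t)\leq 2\varphi(t)e^{n/(4t)}$ for $n,t\geq 16$. Since finitely many $Y_n$ contribute only $O(1)$ to $M_t(Y)$, it follows that
\begin{equation}\label{M}
\limsup_{t\to\infty}\frac{M_t(Y)}{\varphi(t)}\leq 2\limsup_{n\to\infty}\frac{|Y_n|}{\varphi(n)}.
\end{equation}

\begin{lemma}\label{det}
Let $t\geq 1$, $\delta>0$ and let $r_0=0,r_1,r_2,\ldots$ be real numbers satisfying
\begin{equation}\label{hyp}
r_n\geq-n/2-t\quad\text{and}\quad V_n:=\sum_{k=1}^n|r_k-r_{k-1}|\leq\delta(n+t),\quad n\in\mn.
\end{equation}
If $Y_n=y_1+\ldots+y_n$ and $M_t(Y)<\infty$, then
\begin{equation}\label{det1}
\Big|\sum_{k\geq 0}e^{-k/t}y_{k+1}\Big|\leq 4M_t(Y)
\end{equation}
and
\begin{equation}\label{det2}
\Big|\sum_{k\geq 0}\big(e^{-(k+r_k)/t}-e^{-k/t}\big)y_{k+1}\Big|\leq 200\,\delta M_t(Y).
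\end{equation}
\end{lemma}

\begin{proof}
Both series have the form $\sum_{k\geq 0}w_ky_{k+1}$ with $w_k=O(e^{-k/(2t)})$. As $Y_k=O(e^{k/(4t)})$, they converge absolutely, and summation by parts gives
$$\Big|\sum_{k\geq 0}w_ky_{k+1}\Big|=\Big|\sum_{k\geq 1}(w_{k-1}-w_k)Y_k\Big|\leq M_t(Y)\Sigma,\qquad\Sigma:=\sum_{k\geq 1}e^{k/(4t)}|w_k-w_{k-1}|.$$
We bound $\Sigma$ using $\sum_{k\geq 1}e^{-kx}\leq x^{-1}$ and $\sum_{k\geq 1}ke^{-kx}\leq x^{-2}$ for $x>0$.

For $w_k=e^{-k/t}$ we have $|w_k-w_{k-1}|\leq et^{-1}e^{-k/t}$. Thus, $\Sigma\leq 4e/3<4$, which is \eqref{det1}.

For $w_k=e^{-k/t}(e^{-r_k/t}-1)$, write
$$w_k-w_{k-1}=e^{-k/t}\big(e^{-r_k/t}-e^{-r_{k-1}/t}\big)+\big(e^{-k/t}-e^{-(k-1)/t}\big)\big(e^{-r_{k-1}/t}-1\big).$$
None of the numbers $-r_k/t$, $-r_{k-1}/t$ and $0$ exceeds $1+k/(2t)$, and $|r_{k-1}|\leq V_k$. Hence, by the mean value theorem, with $V_0:=0$,
$$|w_k-w_{k-1}|\leq e^2t^{-1}e^{-k/(2t)}\big(V_k-V_{k-1}+V_k/t\big).$$
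Since $\sum_{k\geq 1}e^{-k/(4t)}(V_k-V_{k-1})=(1-e^{-1/(4t)})\sum_{k\geq 1}e^{-k/(4t)}V_k$ and $1-e^{-1/(4t)}\leq 1/(4t)$, we obtain
$$\Sigma\leq\frac{5e^2}{4t^2}\sum_{k\geq 1}e^{-k/(4t)}\delta(k+t)\leq\frac{5e^2}{4t^2}\,\delta\,(16t^2+4t^2)<200\,\delta.$$
This proves \eqref{det2}.
\end{proof}

Suppose that $(r_n)$ is a centered random walk with $\me|r_1|<\delta$. Then $r_n/n\to 0$ and $V_n/n\to\me|r_1|$ a.s., so that \eqref{hyp} holds a.s.\ for all large $t$. Take $r_n=S_n-n$ and $\delta=1+\me|\xi-1|$, and add \eqref{det1} and \eqref{det2}. We find that a.s., for all large $t$ and all $Y$ with $M_t(Y)<\infty$,
\begin{equation}\label{K}
\Big|\sum_{k\geq 0}e^{-S_k/t}y_{k+1}\Big|\leq KM_t(Y),\qquad K:=4+200(1+\me|\xi-1|).
\end{equation}

\begin{proof}[Proof of Theorem \ref{lln}]
We have to show that $X(t)/t\to{\tt m}$ a.s. For $y_k=\eta_k-{\tt m}$ we have $Y_n=o(n)$ a.s. By \eqref{K} and \eqref{M} with $\varphi(t)=t$,
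$$X(t)={\tt m}\sum_{k\geq 0}e^{-S_k/t}+o(t)\quad\text{a.s.}$$
For each $\varepsilon\in(0,1)$ there is an a.s.\ finite $c$ such that $|S_k-k|\leq\varepsilon k+c$ for all $k$. Comparison with two geometric series shows that the last sum is a.s.\ asymptotic to $t$.
\end{proof}

\section{Proof of Theorem \ref{clt}}

From now on, $\me\xi=\me\eta^2=1$ and $\me\eta=0$. Given independent standard normal variables $g_1,g_2,\ldots$, put
$$W_n:=g_1+\ldots+g_n\quad\text{and}\quad G(t):=\sum_{k\geq 0}e^{-k/t}g_{k+1},\quad t>0.$$
The next lemma is common to Theorems \ref{clt} and \ref{lil}.

\begin{lemma}\label{block}
There are nonrandom sequences $\varepsilon_\ell\to 0$ and $\delta_\ell\to 0$ with the following property. For each $\ell\in\mn$, an extension of the probability space carries independent standard normal variables $g_1,g_2,\ldots$ and a random walk $H$ with centered steps of variance $\varepsilon_\ell^2$ such that a.s., as $t\to\infty$,
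\begin{equation}\label{approx}
|\ell^{-1/2}X(\ell t)-G(t)|\leq 2KM_t(H)+200\,\delta_\ell M_t(W)+o(t^{1/2}).
\end{equation}
\end{lemma}

\begin{proof}
Put $T_0:=0$ and $T_n:=\eta_1+\ldots+\eta_n$. Let $Q_\ell$ and $Q$ be the quantile functions of $\ell^{-1/2}T_\ell$ and of the standard normal distribution. By the central limit theorem, $Q_\ell\to Q$ pointwise on $(0,1)$. All these functions have norm one in $L^2(0,1)$, so that Fatou's lemma applied to $2Q_\ell^2+2Q^2-(Q_\ell-Q)^2$ gives
$$\varepsilon_\ell^2:=\int_0^1(Q_\ell(x)-Q(x))^2{\rm d}x~\to~0.$$
Also, $\delta_\ell:=\me|S_\ell/\ell-1|+1/\ell\to 0$ by the law of large numbers in $L^1$.

Fix $\ell$ and let $F$ be the common distribution function of the block sums $A_j:=\ell^{-1/2}(T_{j\ell}-T_{(j-1)\ell})$, $j\in\mn$. Adjoin variables $U_1,U_2,\ldots$ which are uniform on $(0,1)$ and independent of each other and of $(\xi_k,\eta_k)_{k\in\mn}$. The usual randomized quantile transform $U_j^\ast:=(1-U_j)F(A_j-)+U_jF(A_j)$ produces independent uniform variables with $A_j=Q_\ell(U_j^\ast)$ a.s. Put $g_j:=Q(U_j^\ast)$ and $H_j:=\ell^{-1/2}T_{j\ell}-W_j$. The steps $A_j-g_j$ of $H$ are independent, identically distributed and centered, with variance $\varepsilon_\ell^2$.

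We now replace the payments in each block with a single normal payment at the start of that block. Namely, put $\zeta_{j\ell+1}:=\ell^{1/2}g_{j+1}$ for $j\in\mn_0$, and $\zeta_k:=0$ for all other $k$. Then
\begin{equation}\label{split}
\ell^{-1/2}X(\ell t)-G(t)=\ell^{-1/2}\sum_{k\geq 0}e^{-S_k/(\ell t)}(\eta_{k+1}-\zeta_{k+1})+\sum_{j\geq 0}\big(e^{-S_{j\ell}/(\ell t)}-e^{-j/t}\big)g_{j+1}.
\end{equation}
Apply \eqref{det2} to the centered random walk $r_j=S_{j\ell}/\ell-j$, for which $\me|r_1|<\delta_\ell$. It shows that a.s., for large $t$, the second term in \eqref{split} is at most $200\,\delta_\ell M_t(W)$ in absolute value.

By \eqref{K}, the first term is bounded for large $t$ by $K\ell^{-1/2}M_{\ell t}(Y)$, where
$$Y_n:=\sum_{k=1}^n(\eta_k-\zeta_k)=\ell^{1/2}H_{\lceil n/\ell\rceil}-R_n,\qquad R_n:=T_{\ell\lceil n/\ell\rceil}-T_n.$$
The condition $\me\eta^2<\infty$ and the Borel--Cantelli lemma give $\eta_k=o(k^{1/2})$ a.s. Hence, $R_n=o(n^{1/2})$, and $M_{\ell t}(R)=o(t^{1/2})$ a.s.\ by \eqref{M}. Since $n/\ell\geq\lceil n/\ell\rceil-1$, we have, for $t\geq 1$,
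$$\ell^{-1/2}M_{\ell t}(Y)\leq e^{1/(4t)}M_t(H)+\ell^{-1/2}M_{\ell t}(R)\leq 2M_t(H)+o(t^{1/2})\quad\text{a.s.},$$
and \eqref{approx} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
Fix $0<\alpha<\beta$. All the processes are continuous in $u$, so it suffices to show that $X_t(u):=t^{-1/2}X(t/u)$ converges weakly in $C[\alpha,\beta]$ to $\int_{[0,\,\infty)}e^{-uy}{\rm d}B(y)$ as $t\to\infty$.

The process $G_t(u):=t^{-1/2}G(t/u)$ has the same distribution as
$$\sum_{k\geq 0}e^{-uk/t}\big(B((k+1)/t)-B(k/t)\big)=u\int_0^\infty e^{-uy}B(\lceil ty\rceil/t){\rm d}y.$$
Almost surely, $B$ is continuous and grows at most linearly. By dominated convergence, the right-hand side tends a.s., uniformly on $[\alpha,\beta]$, to $u\int_0^\infty e^{-uy}B(y){\rm d}y=\int_{[0,\,\infty)}e^{-uy}{\rm d}B(y)$.

For a random walk $Y$ with centered steps of variance $\sigma^2$, Doob's inequality yields
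$$\me (M_t(Y))^2\leq\sum_{i\geq 1}e^{-(i-1)/2}\,\me\max_{n\leq it}Y_n^2\leq 4\sigma^2t\sum_{i\geq 1}ie^{-(i-1)/2}\leq 26\,\sigma^2t.$$
By \eqref{approx} and the monotonicity of $M_t$ in $t$,
$$\sup_{u\in[\alpha,\,\beta]}|X_{\ell t}(u)-G_t(u)|\leq t^{-1/2}\big(2KM_{t/\alpha}(H)+200\,\delta_\ell M_{t/\alpha}(W)\big)+o(1)\quad\text{a.s.}$$
The first term on the right has $L^2$-norm at most $(26/\alpha)^{1/2}(2K\varepsilon_\ell+200\,\delta_\ell)$. Therefore, for all $\varepsilon>0$,
$$\lim_{\ell\to\infty}\limsup_{t\to\infty}\mmp\Big\{\sup_{u\in[\alpha,\,\beta]}|X_t(u)-G_{t/\ell}(u)|>\varepsilon\Big\}=0.$$
The weak limit of $G_{t/\ell}$ is the same for every $\ell$. Hence, $X_t$ has this limit as well (Theorem 4.2 in \cite{Bill}).
\end{proof}

\section{Proof of Theorem \ref{lil}}

In view of \eqref{hw} and \eqref{M}, a random walk $Y$ with centered steps of variance $\sigma^2$ satisfies
\begin{equation}\label{ML}
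\limsup_{t\to\infty}M_t(Y)/L(t)\leq 3\sigma\quad\text{a.s.}
\end{equation}
It remains to settle the Gaussian case.

\begin{lemma}\label{gauss}
$\limsup_{t\to\infty}G(t)/L(t)=1$ {\rm a.s.}
\end{lemma}

\begin{proof}
Let $q>1$, $v>0$ and let $Z_n$ be centered normal variables with ${\rm Var}\,Z_n\sim vq^n/2$. Since $(L(q^n))^2\sim q^n\log n$, we have $\mmp\{Z_n>xL(q^n)\}=n^{-x^2/v+o(1)}$ for each $x>0$. By the Borel--Cantelli lemmas,
\begin{equation}\label{bc}
\limsup_{n\to\infty}|Z_n|/L(q^n)\leq v^{1/2}\quad\text{a.s.},
\end{equation}
and $\limsup_{n\to\infty}Z_n/L(q^n)=v^{1/2}$ a.s.\ if the $Z_n$ are independent. Note also that ${\rm Var}\,G(t)=(1-e^{-2/t})^{-1}\sim t/2$.

\noindent {\sc Upper bound}. For $t\in[q^{n-1},q^n]$, apply \eqref{det2} with $q^n$ in place of $t$, $r_k=(q^n/t-1)k$ and $\delta=q-1$. This gives
$$|G(t)-G(q^n)|\leq 200(q-1)M_{q^n}(W).$$
Use \eqref{bc} with $Z_n=G(q^n)$ and $v=1$, then \eqref{ML} and $L(q^n)\sim q^{1/2}L(q^{n-1})$, to obtain
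$$\limsup_{t\to\infty}G(t)/L(t)\leq q^{1/2}(1+600(q-1))\quad\text{a.s.}$$
Now let $q\to 1+$ along a sequence.

\noindent {\sc Lower bound}. Take $q=p^2$ with $p>1$. The variables
$$Z_n:=\sum_{q^n/p\,\leq\,k\,<\,pq^n}e^{-k/q^n}g_{k+1},\quad n\in\mn$$
are independent because the ranges of summation are disjoint. With $v:=e^{-2/p}-e^{-2p}$, we have ${\rm Var}\,Z_n\sim vq^n/2$ and ${\rm Var}\,(G(q^n)-Z_n)\sim(1-v)q^n/2$. Apply the statement for independent variables to $Z_n$, and \eqref{bc} to $G(q^n)-Z_n$. We get
$$\limsup_{n\to\infty}G(q^n)/L(q^n)\geq v^{1/2}-(1-v)^{1/2}\quad\text{a.s.}$$
The right-hand side tends to $1$ as $p\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lil}]
In our normalization, $\Lambda(b)=(1+o(1))X(t)/L(t)$. Fix $\ell\in\mn$ and divide \eqref{approx} by $L(t)$. Using $L(\ell t)\sim\ell^{1/2}L(t)$, Lemma \ref{gauss} and \eqref{ML}, we obtain
$$\Big|\limsup_{t\to\infty}\frac{X(t)}{L(t)}-1\Big|\leq 6K\varepsilon_\ell+600\,\delta_\ell\quad\text{a.s.}$$
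The left-hand side does not depend on $\ell$, and the right-hand side tends to $0$ as $\ell\to\infty$. Thus, $\limsup_{b\to 1-}\Lambda(b)=1$ a.s. The same result for the vectors $(\xi_k,-\eta_k)$ gives $\liminf_{b\to 1-}\Lambda(b)=-1$ a.s. Finally, $\Lambda$ is a.s.\ continuous, so it takes every value in $(-1,1)$ at points arbitrarily close to $1$. Its set of limit points is therefore $[-1,1]$.
\end{proof}

\end{document}
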